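\documentclass[a4paper,10pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\SL}{\ensuremath{SL(3,\mathbb{Z})}}
\newcommand{\GL}{\ensuremath{GL(3,\mathbb{Z})}}
\newcommand{\EE}{\underline{E}}
\newcommand{\Fin}{\mathfrak{Fin}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\sgn}{\operatorname{sgn}}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{A short computation of the Bredon homology of $\SL$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We give a short proof of S\'anchez-Garc\'\i a's theorem that the Bredon homology of $\EE\SL$, with coefficients in the representation ring, is $\Z^{\oplus 8}$ concentrated in degree zero. The well-rounded retract is built from a graph, up to homotopy, by attaching two orbits of cells whose stabilizers act as reflection groups. This reduces the theorem to a few facts about characters of $S_4$ and of dihedral groups. No fundamental domain and no matrix reduction is needed.
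\end{abstract}

\section{Introduction}

For a discrete group $G$, the Baum--Connes assembly map \cite{BCH}
$$K_i^G(\EE G)\longrightarrow K_i(C^*_r(G))$$
compares the equivariant $K$-homology of the classifying space for proper actions with the $K$-theory of the reduced $C^*$-algebra. Its source is the limit of a spectral sequence which starts from the Bredon homology $H_*^{\Fin}(\EE G;\RR)$, where $\RR$ is the complex representation ring. The group $\SL$ has long been a test case: its assembly map is injective \cite[\S7]{BCH}, but it has property (T), so the theorem of Higson and Kasparov \cite{HK} does not apply to it.

S\'anchez-Garc\'\i a \cite{SG} determined the source of the assembly map for $\SL$ and $\GL$. The purpose of this note is to give a simpler proof of his results, which are the following.

\begin{theorem}\label{thm:main}
The group $H_i^{\Fin}(\EE\SL;\RR)$ is free abelian of rank $8$ for $i=0$, and is zero for $i\neq0$.
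\end{theorem}

\begin{corollary}\label{cor:SL}
If $G=\SL$, then $K_0^G(\EE G)\cong\Z^{\oplus 8}$ and $K_1^G(\EE G)=0$.
\end{corollary}

\begin{theorem}\label{thm:GL}
The group $H_i^{\Fin}(\EE\GL;\RR)$ is free abelian of rank $16$ for $i=0$, and is zero for $i\neq0$.
\end{theorem}

\begin{corollary}\label{cor:GL}
If $G=\GL$, then $K_0^G(\EE G)\cong\Z^{\oplus 16}$ and $K_1^G(\EE G)=0$.
\end{corollary}

The proof in \cite{SG} starts from Soul\'e's fundamental domain \cite{Sou}, with its nineteen orbits of cells. It works out every induction map between their stabilizers and finds the Smith normal forms of an $11\times28$ and a $28\times26$ matrix, with a check by computer. Hughes \cite{Hug} takes these normal forms as the input for $KO$-homology, and B\'arcenas and Vel\'asquez \cite{BV} treat a twisted version using the same model. We know of no earlier proof of Theorem~\ref{thm:main} that avoids the matrices.

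We use the same space, the well-rounded retract, but attach its cells whole, in three steps: triangles, hexagons and truncated cubes. The triangles retract onto a graph with one orbit of edges. On a hexagon or a cube the stabilizer acts as a reflection group, so the relative Bredon complex is read off from a Weyl chamber and does not depend on the attaching map. In cohomology, the three steps produce just one possible class of positive degree, and one virtual character of $S_4$ kills it. The rank is then an Euler characteristic, $8=5+3+0$. From reduction theory we quote only the general properties of the retract and the uniqueness of the perfect ternary form.

Several ingredients have been used before. The amalgam of two copies of $S_4$ along a dihedral group of order $8$ occurs in Soul\'e's computation of the $2$-primary cohomology of $\SL$ \cite{Sou}; Rahm has developed that reduction into a general method, also for the Bredon homology of Bianchi groups \cite{Rahm}. Chamber complexes of representation rings are used for Coxeter groups in \cite{SGCox,LORS}, and the $K$-theoretic counterpart of our relative groups is computed in \cite{Kar}. The duality in Lemma~\ref{lem:dual} is in \cite{BV}. Describing ternary forms by the complete graph on four vertices goes back to Selling; see \cite{CS}.

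Section~\ref{sec:prelim} fixes notation and collects the facts about characters. Section~\ref{sec:model} describes the cells, and Section~\ref{sec:proof} proves the results above.

\section{Preliminaries}\label{sec:prelim}

\subsection{Bredon homology and cohomology}

In a proper $G$-CW-complex, each cell $\tau$ has a finite stabilizer $G_\tau$ which fixes it pointwise. In particular, fixed point sets are subcomplexes. Such a complex is a model for $\EE G$ if every finite subgroup has a contractible fixed point set.

Write $R(H)$ for the group of complex virtual characters of a finite group $H$. Let $Y$ be a proper $G$-CW-complex with finitely many orbits of cells. Its Bredon chains and cochains with coefficients in $\RR$ are
$$C_d(Y)=C^d(Y)=\bigoplus_\tau R(G_\tau),$$
where $\tau$ runs over orbit representatives of the $d$-cells. The differentials are the cellular ones, combined with induction for chains and with restriction for cochains; see \cite{MV}. We write $H_*(Y)=H_*^{\Fin}(Y;\RR)$ and $H^*(Y)$ for the resulting groups, which are $G$-homotopy invariants. For an invariant subcomplex $Y'$, the cochains vanishing on $Y'$ form a complex $C^*(Y,Y')$, and there is the usual long exact sequence. Put $\chi(Y)=\sum_d(-1)^d\operatorname{rank}C^d(Y)$, and likewise for pairs.

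\begin{lemma}\label{lem:dual}
If $H^i(Y)=0$ for all $i>0$, then $H_i(Y)=0$ for all $i>0$ and $H_0(Y)$ is free abelian of rank $\chi(Y)$.
\end{lemma}

\begin{proof}
By Frobenius reciprocity, $C^*(Y)$ is the $\Z$-dual of $C_*(Y)$, a finite complex of finitely generated free abelian groups. Hence $H^i\cong\operatorname{Hom}(H_i,\Z)\oplus\operatorname{Ext}(H_{i-1},\Z)$. The hypothesis makes $H_i$ finite for $i>0$ and torsion-free for $i\ge0$.
\end{proof}

\subsection{Some virtual characters}

We write $D_n$ for the dihedral group of order $2n$.

\begin{lemma}\label{lem:char}
\begin{enumerate}
\item[(a)] The restriction maps $R(S_4)\to R(S_3)\to R(S_2)$ are onto.
\item[(b)] Let $n$ be even and let $s,t$ be Coxeter generators of $D_n$. Virtual characters of $\langle s\rangle$ and $\langle t\rangle$ of equal degree have a common extension to $D_n$.
\item[(c)] The following class functions on $S_4$ are virtual characters.
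$$\begin{array}{c|ccccc}
 & 1 & (12) & (12)(34) & (123) & (1234)\\ \hline
\theta & 0&0&0&3&0\\
\psi & 0&0&4&0&2
\end{array}$$
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Pull back along the retractions $S_4\to S_3\to S_2$.

(b) As $n$ is even, there is a retraction onto $\langle s\rangle$ killing $t$, and one onto $\langle t\rangle$ killing $s$. Add the two pullbacks and subtract the common degree.

(c) Let $f_4$ and $f_3$ be the permutation characters on the four letters and on their three partitions into pairs. Then $\theta=2+\sgn-f_3$ and $\psi=1+f_3-f_4$.
\end{proof}

\section{A model for $\EE\SL$}\label{sec:model}

\subsection{The well-rounded retract}

Let $L=\{x\in\Z^4:\sum x_i=0\}$, a lattice of rank three. Since $-1\in GL(L)$ has determinant $-1$, we may identify $\Gamma=\SL$ with $GL(L)/\{\pm1\}$. The symmetric space of positive definite quadratic forms on $L\otimes\R$, taken up to scaling, is a model for $\EE\Gamma$ \cite[\S2]{BCH}. We scale each form $q$ to have minimum $1$ on $L\setminus\{0\}$, and write $m(q)$ for the set of vectors attaining the minimum. The associated bilinear form is denoted $\langle\ ,\ \rangle$, with $\langle v,v\rangle=q(v)$.

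Let $W$ be the set of forms for which $m(q)$ spans $L\otimes\R$. If $S$ is the set of minimal vectors of some form in $W$, put $\sigma_S=\{q\in W:m(q)\supseteq S\}$. We use three classical facts.

\begin{enumerate}
\item[(W1)] The space $W$ is an equivariant deformation retract of the symmetric space \cite{Sou,Ash}.
\item[(W2)] The $\sigma_S$ are compact convex polytopes, and they are the closed cells of a locally finite cell structure on $W$. The affine span of $\sigma_S$ consists of all quadratic forms equal to $1$ on $S$, and the faces of $\sigma_S$ are the $\sigma_{S'}$ with $S'\supseteq S$ \cite{Ash}, \cite[Ch.~3]{Sch}.
\item[(W3)] The vertices of $W$, that is, the perfect ternary forms, make up a single orbit, that of $q_0=\frac12\sum x_i^2$ \cite[Ch.~6]{Mar}.
\end{enumerate}

\subsection{Description of the cells}

The minimal vectors of $q_0$ are the roots $\pm(e_i-e_j)$ of $A_3$. We regard these six pairs as the edges of the complete graph $K_4$. The stabilizer $M$ of $q_0$ is $\operatorname{Aut}(A_3)/\{\pm1\}=S_4$, which acts by permuting the vertices of $K_4$.

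The values of a quadratic form on the six pairs are linear coordinates on the space of forms, and we may raise any of the values of $q_0$ slightly. So the cells containing $q_0$ correspond to the connected spanning subgraphs of $K_4$, a subgraph with $k$ edges giving a cell of dimension $6-k$. By (W3), every cell is a translate of one of these.

Apart from the vertices and edges of $W$ (the cases $k=6,5$), there are three orbits of cells:
\begin{center}
\begin{tabular}{lcl}
subgraph & dimension & name of the cell\\ \hline
$4$-cycle & 2 & triangle\\
$3$-cycle with a pendant edge & 2 & hexagon\\
tree & 3 & (truncated) cube
\end{tabular}
\end{center}
Indeed, the edges of any spanning tree give a basis of $L$, and the subgraphs of each other type are permuted transitively by $M$. The two kinds of $2$-cell are inequivalent, since only the second has three coplanar pairs of minimal vectors. We shall not need the shapes of the hexagon and the cube.

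\begin{proposition}\label{prop:graph}
The union $W_1$ of the triangles contains the $1$-skeleton of $W$. It deformation retracts equivariantly onto a graph with two orbits of vertices and one orbit of edges. An edge has as stabilizer the symmetry group $D\cong D_4$ of a square, and the stabilizers of its ends are the symmetric group $M$ on the corners of the square and the symmetric group $P$ on its sides.
\end{proposition}

\begin{proof}
The square is the $4$-cycle $1234$, whose sides are $\pm u_i$ with $u_i=e_i-e_{i+1}$ (indices modulo $4$). The $u_i$ generate $L$ subject to the one relation $\sum u_i=0$. Hence the automorphisms of $L$ preserving $\{\pm u_i\}$ are, up to a global sign, exactly the permutations of the $u_i$. This identifies the stabilizer $P$ of the corresponding cell, and $M\cap P=D$.

As $M$ permutes the $4$-cycles of $K_4$ transitively, $\Gamma$ is transitive on pairs consisting of a cell of this type and one of its vertices. So the cell has $[P:D]=3$ vertices, and really is a triangle. The graph $K_4$ with an edge removed contains exactly one $4$-cycle, so each edge of $W$ lies in exactly one triangle. We can therefore push in the sides of all the triangles at once, retracting each triangle onto the three segments from its centre to its vertices. These segments form the required graph.
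\end{proof}

\begin{proposition}\label{prop:refl}
\begin{enumerate}
\item[(a)] The stabilizer of a hexagon is $D_6$, and it acts on the affine span by its reflection representation.
\item[(b)] The stabilizer of a cube is $S_4$, and it acts on the affine span by its reflection representation. Let $s_1,s_2,s_3$ be the simple reflections in their usual order, and let $r_{ij}$ be the segment from the centre of the cube to its boundary along the chamber edge fixed by $s_i$ and $s_j$. The labels can be chosen so that $r_{12}$ ends at a vertex of $W$ and $r_{23}$ does not.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Here $S=\{\pm a,\pm b,\pm(a+b),\pm c\}$ for a basis $a,b,c$ of $L$. A symmetry of $S$ preserves the pair $\pm c$ and the root system $A_2$ formed by the other six vectors. We use the global sign to fix $c$, so the stabilizer is $\operatorname{Aut}(A_2)=D_6$. The forms equal to $1$ on $S$ are parametrized by the linear functional $\langle c,-\rangle$ on the plane of $A_2$, and $D_6$ acts on these functionals by the dual of its reflection representation, which is isomorphic to it.

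(b) Take $S=\{\pm v_1,\pm v_2,\pm v_3\}$ with $v_i=e_i-e_4$. The stabilizer is the group of signed permutations of the $v_i$, modulo $\pm1$. The affine span has coordinates
$$(x,y,z)=(\langle v_2,v_3\rangle,\langle v_1,v_3\rangle,\langle v_1,v_2\rangle),$$
on which the stabilizer acts faithfully by all permutations and even changes of sign. This is the reflection group $S_4$ of the regular tetrahedron. A chamber is $x\ge y\ge|z|$, and we let $s_1,s_2,s_3$ be the reflections in $y=z$, $x=y$, $y=-z$.

The segment $r_{12}$ has direction $(1,1,1)$, so it ends at $q_0=(\frac12,\frac12,\frac12)$. The segment $r_{23}$ ends at a form $q=(t,t,-t)$ with $t>0$. Since $3-6t=q(v_1+v_2-v_3)\ge1$, we have $t\le\frac13$. But at a vertex of $W$ all inner products of lattice vectors lie in $\frac12\Z$, by (W3).
\end{proof}

To make $W$ a $\Gamma$-CW-complex, subdivide $W_1$ barycentrically, and then cut the interior of each hexagon and of each cube along the mirrors of its stabilizer. The mirrors and their intersections meet the boundary in fixed point sets, which are subcomplexes, so this is a cell structure. By (W1), it is a model for $\EE\Gamma$. We call its cells $0$-cells, $1$-cells and so on, and keep the word \emph{vertex} for the translates of $q_0$.

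\section{Bredon homology of $\EE\SL$}\label{sec:proof}

Let $W_2$ be the union of the triangles and the hexagons. We compute cohomology along the filtration $W_1\subset W_2\subset W$.

Consider the interior of a hexagon ($n=2$) or of a cube ($n=3$). By Proposition~\ref{prop:refl}, the orbits of cells in it are represented by the faces of one chamber. These are indexed by the sets $T$ of simple reflections, and the face indexed by $T$ has dimension $n-|T|$ and stabilizer $\langle T\rangle$. Thus $C^*(W_2,W_1)$ and $C^*(W,W_2)$ are given in degree $d$ by
\begin{equation}\label{eq:chamber}
\bigoplus_{|T|=n-d}R(\langle T\rangle),
\end{equation}
and their differentials are signed sums of restriction maps.

\subsection{The triangles}

\begin{lemma}\label{lem:tri}
We have $H^i(W_1)=0$ for $i>0$, and $\chi(W_1)=5$.
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:graph}, $H^*(W_1)$ is the cohomology of
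$$R(M)\oplus R(P)\longrightarrow R(D).$$
The Euler characteristic is $5+5-5$, and we must show that the map is onto.

The irreducible characters of $D$ are $1,\varepsilon,\varepsilon',\varepsilon\varepsilon'$ and one character $\rho$ of degree two, where $\varepsilon$ and $\varepsilon'$ are the signs of the actions on the corners and on the sides of the square. The image contains $1$, and it contains $\varepsilon$ and $\varepsilon'$, which are restrictions of the sign characters of $M$ and $P$. The permutation character of $M$ restricts to $1+\varepsilon'+\rho$, so the image contains $\rho$. Its twist by the sign restricts to $\varepsilon+\varepsilon\varepsilon'+\rho$, so the image contains $\varepsilon\varepsilon'$ too.
\end{proof}

\subsection{The hexagons}

\begin{lemma}\label{lem:hex}
We have $H^i(W_2,W_1)=0$ for $i>0$, and $\chi(W_2,W_1)=3$.
\end{lemma}

\begin{proof}
The complex \eqref{eq:chamber} is
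$$R(D_6)\longrightarrow R(\langle s\rangle)\oplus R(\langle t\rangle)\longrightarrow\Z,$$
with Euler characteristic $6-4+1$. The second map is the difference of the degrees. It is onto, and its kernel is the image of the first map by Lemma~\ref{lem:char}(b).
\end{proof}

\subsection{The cubes}

Put $G_{ij}=\langle s_i,s_j\rangle$, the stabilizer of $r_{ij}$. Thus $G_{12}\cong G_{23}\cong S_3$ and $G_{13}\cong D_2$. The complex \eqref{eq:chamber} is
$$R(S_4)\longrightarrow R(G_{12})\oplus R(G_{13})\oplus R(G_{23})\longrightarrow\bigoplus_{i=1}^3R(\langle s_i\rangle)\longrightarrow\Z .$$
Orient the $r_{ij}$ away from the centre. With suitable orientations of the other cells, and with restrictions understood, the differentials are
\begin{align*}
\delta\gamma&=-(\gamma,\gamma,\gamma),\\
\delta(\alpha_{12},\alpha_{13},\alpha_{23})&=(\alpha_{12}-\alpha_{13},\ \alpha_{23}-\alpha_{12},\ \alpha_{13}-\alpha_{23}),\\
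\delta(\beta_1,\beta_2,\beta_3)&=\beta_1(1)+\beta_2(1)+\beta_3(1).
\end{align*}

\begin{lemma}\label{lem:cube}
We have $H^i(W,W_2)=0$ for $i>1$, and $\chi(W,W_2)=0$. The group $H^1(W,W_2)$ is generated by the class of $(\theta|_{G_{12}},0,0)$.
\end{lemma}

\begin{proof}
The Euler characteristic is $5-10+6-1$, and the last differential is onto.

Let $(\beta_1,\beta_2,\beta_3)$ be a $2$-cocycle. By Lemma~\ref{lem:char}(a), $\beta_2$ extends to $G_{23}$, so after subtracting a coboundary we may assume $\beta_2=0$. Then $-\beta_1$ and $\beta_3$ have equal degree, and by Lemma~\ref{lem:char}(b) they have a common extension $\alpha$ to $G_{13}$. The cocycle is $\delta(0,\alpha,0)$.

Let $(\alpha_{12},\alpha_{13},\alpha_{23})$ be a $1$-cocycle. By Lemma~\ref{lem:char}(a), $\alpha_{23}$ extends to $S_4$, so we may assume $\alpha_{23}=0$. Then $\alpha_{12}$ vanishes at $1$ and $s_2$, and hence at the conjugate $s_1$ of $s_2$. It follows that $\alpha_{13}$ vanishes at $1$, $s_1$ and $s_3$. So $\alpha_{12}$ is supported on the two $3$-cycles, and $\alpha_{13}$ on the element $s_1s_3$. The average of a virtual character is an integer, so their values there are $3k$ and $4l$ for some integers $k,l$. The cocycle is therefore $k(\theta|_{G_{12}},0,0)-l\,\delta\psi$.
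\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Lemmas~\ref{lem:tri} and \ref{lem:hex} give $H^i(W_2)=0$ for $i>0$. Hence $H^i(W,W_2)\to H^i(W)$ is onto for $i>0$. By Lemma~\ref{lem:cube}, all these groups $H^i(W)$ vanish provided that $(\theta|_{G_{12}},0,0)$ is a coboundary in $C^*(W)$.

Let $\Theta\in C^0(W)$ be equal to $\theta\in R(M)$ on the orbit of $q_0$, and zero on the other orbits of $0$-cells. Since $\theta$ is supported on elements of order three, $\delta\Theta$ can be nonzero on a $1$-cell only if that $1$-cell ends at a vertex of $W$ and is fixed by an element of order three.

There is no such $1$-cell in $W_2$. Indeed, we may assume that it ends at $q_0$. Its interior then lies in the interior of a polytope $\sigma_S$ of dimension one or two containing $q_0$, so its stabilizer is a subgroup of $M$ preserving a subgraph of $K_4$ with five or four edges. But an element of order three in $M$ permutes the edges of $K_4$ in two orbits of length three.

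In the cube, $r_{13}$ has a stabilizer of order four, $r_{23}$ does not end at a vertex, and $r_{12}$ does (Proposition~\ref{prop:refl}). Thus $\delta\Theta=(\theta|_{G_{12}},0,0)$, and $H^i(W)=0$ for all $i>0$. Finally $\chi(W)=5+3+0=8$, and Lemma~\ref{lem:dual} completes the proof.\qed

\subsection{Equivariant $K$-homology}

For any discrete group $G$, the equivariant Atiyah--Hirzebruch spectral sequence converges to $K^G_{p+q}(\EE G)$, and has $E^2_{p,q}=H_p^{\Fin}(\EE G;\RR)$ for $q$ even and $E^2_{p,q}=0$ for $q$ odd \cite[pp.~49--50]{MV}. For $G=\SL$ only the column $p=0$ is nonzero, by Theorem~\ref{thm:main}. This proves Corollary~\ref{cor:SL}.

\subsection{Results for $\GL$}

Letting $-1$ act trivially makes $W$ a model for the classifying space for proper actions of $\GL=\Gamma\times\{\pm1\}$. Each stabilizer $H$ is replaced by $H\times\{\pm1\}$, and the splitting $R(H\times\{\pm1\})=R(H)\oplus R(H)$ according to the action of $-1$ commutes with induction and conjugation. So the Bredon chain complex is the sum of two copies of the one for $\Gamma$. Theorem~\ref{thm:GL} follows, and the spectral sequence gives Corollary~\ref{cor:GL}.

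\end{document}
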